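# Reaching the quadratic limit of single-photon heating for an atom in a cavity with unresolved sidebands

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single photon that scatters from an atom trapped in a small cavity can create many phonons, even in the Lamb–Dicke limit. For optomechanical strong coupling with unresolved sidebands, this heating has been found to grow linearly with $r=2\eta\sqrt C$, where $\eta$ is the Lamb–Dicke parameter and $C$ the cooperativity. We show that it can grow almost quadratically. For an atom at a cavity node, the photon can make the trap unstable at a rate $\lambda$ that exceeds the cavity linewidth $\kappa$, however small the trap frequency $\omega_m$ is. The heating then scales as $r^{2-\kappa/\lambda}$. A suitable choice of $\lambda$ gives $\sqrt{\omega_m/\kappa}\,r^2$ up to a logarithmic factor. We also prove that no trap position, detuning or photon wave packet gives more than a constant times $r+\sqrt{\omega_m/\kappa}\,r^2$. The results hold for the Jaynes–Cummings model with motion, spontaneous emission and the full standing-wave profile.

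---

Cavity optomechanics [1] becomes nonlinear at the level of single quanta once the zero-point motion shifts an optical resonance by more than its linewidth [2]. Single atoms can reach this regime, typically with a trap frequency far below the linewidth. Neumeier and Chang [3] showed that one photon then becomes entangled with the atomic position and heats the atom far more than a photon recoil would. At weak coupling the number of added phonons is quadratic in the coupling, in line with the known cavity enhancement of momentum diffusion [4]. At strong coupling they found linear growth, because only a small part of the wave function is resonant with the photon. Argüello-Luengo and Chang [5] optimized the effect over the detunings of the Jaynes–Cummings model and obtained a crossover from $\eta^2C$ to $\eta\sqrt C$. Both laws treat the atom as frozen during the scattering, as does recent work on mechanical Wigner negativity [6]. Scattering operators that retain the motion were derived in [7] and applied to gate errors. To our knowledge, $\eta\sqrt C$ is the strongest scaling reported at strong coupling.

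Here we show that the scaling $\eta^2C$ can be recovered at strong coupling, up to a logarithm, and that this is optimal. At a node the resonance frequency is flat, so the photon enters with a probability that does not fall as a power of the coupling. Once inside, it inverts the potential, and the atom rolls into the region of large force before the photon leaves. The closest precedent for this mechanism is the work of Karanikolaou, Bettles and Chang [8] on a free-space atom with an anti-trapped excited state. For an exact inverted parabola, they found that the heating rate has no steady value once the anti-trapping rate exceeds half the linewidth. The same threshold appears below. Our contribution is the finite scaling law beyond that threshold in a cavity, together with upper bounds that hold for all settings.

We first introduce the model and express the heating exactly through the resolvent of its single-excitation Hamiltonian. This gives the upper bounds, and identifies a trap-independent parameter that decides whether the linear law can be exceeded. We then turn to an atom at a node, obtain the tunable heating exponent, and optimize it. The longer derivations are in the appendices.

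## 1. Cavity QED with motion

We consider the model of [3]. A two-level atom of frequency $\omega_0$ and linewidth $\gamma$ moves along the cavity axis in a harmonic trap. The cavity has frequency $\omega_c$ and total decay rate $\kappa$, of which $\kappa_r$ belongs to the input mirror.

Positions are measured from the trap center in units of the zero-point motion, so that $X=b+b^\dagger$ and $b=X/2+\partial_X$. The atom starts in its internal ground state and in the motional ground state $\Psi_0=(2\pi)^{-1/4}e^{-X^2/4}$. The mode profile is $u(X)=\sin(\vartheta_0+\eta X)$, where $\vartheta_0$ sets the trap position.

### 1.1 Single-excitation Hamiltonian

A single excitation is either a cavity photon ($e_1$) or an atomic excitation ($e_2$). In this basis, with $\hbar=1$ and $\Delta=\omega_0-\omega_c$,

$$
H=\omega_m b^\dagger b+M(X)-\frac i2\Gamma,\qquad
M=\begin{pmatrix}0&g_0u\\ g_0u&\Delta\end{pmatrix},\qquad
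\Gamma=\begin{pmatrix}\kappa&0\\0&\gamma\end{pmatrix}. \tag{1}
$$

With the recoil frequency $\omega_{\rm rec}=\eta^2\omega_m$, we define

$$
C=\frac{g_0^2}{\kappa\gamma},\qquad r=2\eta\sqrt C,\qquad \epsilon=\frac{\omega_m}{\kappa},\qquad
\mathcal N=\epsilon r^2=\frac{4g_0^2\,\omega_{\rm rec}}{\kappa^2\gamma}. \tag{2}
$$

Throughout we assume $\eta\le1$, $\epsilon\le 1$ and $\gamma\ge\kappa/K$ for some fixed $K\ge1$. Unless stated otherwise, $\lesssim$ and $\gtrsim$ denote inequalities up to positive constants that depend only on $K$, and $\asymp$ means that both hold. In particular, the constants are universal for $\gamma\geq\kappa$.

### 1.2 The frozen-atom approximation

The frozen-atom approximation drops $\omega_m b^\dagger b$ from (1), which makes the scattering matrix diagonal in $X$. The zero-point resolution $r_{\rm zp}$ of [3], maximized over the detuning, approaches $r/\sqrt2$ at large cooperativity. The strong-coupling laws of [3] and [5] therefore both read $\bar n\propto r$, where $\bar n$ is the mean number of phonons added per incident photon.

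Appendix A shows that this approximation gives $\bar n\lesssim r$ for every trap position and detuning when $r\ge1$. Any stronger heating must come from motion of the atom while the photon is inside.

## 2. Single-photon scattering theory: upper limits on the heating

For an incident photon of detuning $\delta=\omega_L-\omega_c$, let

$$
R(\delta)=(\delta-H)^{-1},\qquad \phi=(\phi_c,\phi_e)^T=R(\delta)\,\Psi_0e_1 .
$$

Single-photon scattering theory [3,7] gives the unnormalized motional states after reflection, after loss through the other cavity ports, and after spontaneous emission:

$$
\Psi_0-i\kappa_r\phi_c,\qquad -i\sqrt{\kappa_r(\kappa-\kappa_r)}\,\phi_c,\qquad -i\sqrt{\kappa_r\gamma}\,e^{-i\varsigma\eta X}\phi_e . \tag{3}
$$

Here $\varsigma\in[-1,1]$ is the direction cosine of the emitted photon, whose distribution is arbitrary.

The component with $n$ phonons is accompanied by a photon of frequency $\omega_L-n\omega_m$. Different incident frequencies thus do not interfere in the phonon distribution. A wave packet produces the spectral average of the monochromatic results, so upper bounds for all $\delta$ apply to all wave packets.

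We set $\Phi=\sqrt{\kappa_r}\,\Gamma^{1/2}\phi$. Since $b\Psi_0=0$, equation (3) yields

$$
\bar n=\|b\Phi_c\|^2+\big\langle\|(b-i\varsigma\eta)\Phi_e\|^2\big\rangle_\varsigma ,
\qquad\text{hence}\qquad
\big|\sqrt{\bar n}-\|b\Phi\|\big|\le\eta\|\Phi\| . \tag{4}
$$

Two identities control this expression. First, if $(\delta-H)v=\xi$, then $\tfrac12\|\Gamma^{1/2}v\|^2={\rm Im}\langle v|\xi\rangle$. The Cauchy–Schwarz inequality gives, for every real $\delta$,

$$
\|\Gamma^{1/2}R(\delta)\Gamma^{1/2}\|\le2,\qquad \|\Phi\|^2\le4\kappa_r/\kappa . \tag{5}
$$

Second, $[b,H]=\omega_mb+M'$ with $M'=\partial_XM$, so that

$$
(\delta-\omega_m-H)\,bv=b\xi+M'v . \tag{6}
$$

We have $\|\Gamma^{-1/2}M'\Gamma^{-1/2}\|\le r/2$. Applying (5) at both $\delta$ and $\delta-\omega_m$ then gives

$$
\|b\,\Gamma^{1/2}R(\delta)\xi\|\le2\|b\,\Gamma^{-1/2}\xi\|+2r\|\Gamma^{-1/2}\xi\| . \tag{7}
$$

For $\xi=\Psi_0e_1$ the first term vanishes, and we obtain

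$$
\bar n\le 4\frac{\kappa_r}{\kappa}(r+\eta)^2 . \tag{8}
$$

This holds for all parameters, including resolved sidebands. The heating is thus at most quadratic in $r$.

A sharper bound follows by using the frozen solution away from the resonant positions and applying (7) only to the remainder. Appendix A shows that for $r\ge1$, and for every trap position, atomic detuning and photon wave packet,

$$
\boxed{\;\bar n\lesssim\frac{\kappa_r}{\kappa}\left(r+\sqrt\epsilon\,r^2\right)=\frac{\kappa_r}{\kappa}\,r\left(1+\sqrt{\mathcal N}\right).\;} \tag{9}
$$

For $\mathcal N\lesssim1$ the linear law is therefore a true ceiling. For $\mathcal N\gg1$ there is room for more, and we now show that this room can be used.

## 3. Heating due to a photon-triggered instability

### 3.1 An atom at a node

We place the trap at a node, $\vartheta_0=0$, and take $\Delta>0$. The lower eigenvalue of $M$ is photon-like near the node and has a maximum there:

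$$
\frac\Delta2-\sqrt{\frac{\Delta^2}4+g_0^2\sin^2\eta X}=-\frac{g_0^2\eta^2}{\Delta}X^2+O(X^4).
$$

Together with the trap potential $\omega_mX^2/4$, this gives an inverted oscillator with instability rate

$$
\lambda^2=\frac{4g_0^2\,\omega_{\rm rec}}{\Delta}-\omega_m^2 . \tag{10}
$$

For a linearized mode profile, (1) is the quantum Rabi model with the phonon as its boson, and $\lambda^2>0$ is the condition for its superradiant phase [9]. Triggering such a transition with one photon has been proposed in a different system [10].

The rate $\lambda$ is set by $\Delta$ and can exceed $\kappa$ for arbitrarily small $\omega_m$. The condition $\omega_m\ll\kappa$ alone therefore does not ensure that the atom is frozen. From now on we use $\lambda$ as the free parameter, with $\lambda\ge\omega_m$, and fix $\Delta$ by (10). We tune the photon to the top of the barrier, $\delta=-\omega_m/2$.

The inverted parabola persists until the atom has gained an energy of order

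$$
E_*=\min\left\{\Delta,\ \frac{g_0^2}{\Delta},\ \frac{\Delta\lambda}{\gamma}\right\}. \tag{11}
$$

The three entries mark strong atom–photon mixing, the end of the linear part of the mode, and the onset of spontaneous emission.

### 3.2 A tunable heating exponent

Write $\mu=\kappa/\lambda$ and fix $\mu_0<2$. In Appendix B we prove that, for $\mu\le\mu_0$ and $E_*/\lambda$ above a constant,

$$
\bar n\ge\frac{\kappa_r}{\kappa}\left[c\,\mu^2\sqrt{\frac{\lambda}{\omega_m}}\left(\frac{E_*}{\lambda}\right)^{1-\mu/2}-5\right]. \tag{12}
$$

Both that constant and $c>0$ depend only on $K$ and $\mu_0$.

The following picture explains the form of (12), although the proof does not rely on it. The part of $\Psi_0$ within $|X|\sim\sqrt{\omega_m/\lambda}$ is resonant, and the photon enters with a probability of order $\mu\sqrt{\omega_m/\lambda}$. The kinetic energy then grows as $\lambda e^{2\lambda t}$ and reaches $E_*$ at $t_*=\ln(E_*/\lambda)/2\lambda$. The excitation survives until then with probability $e^{-\kappa t_*}=(E_*/\lambda)^{-\mu/2}$. It decays within the next interval $1/\lambda$ with a probability of order $\mu$, leaving about $E_*/\omega_m$ phonons. The product of these factors is the leading term of (12).

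Now fix $\omega_m,\kappa,\kappa_r,\gamma$ and $\lambda$, and let $r\to\infty$ with $\eta r$ bounded. This is a Lamb–Dicke limit. Equation (10) gives $\Delta\propto r^2$ and $g_0^2/\Delta\propto\eta^{-2}$, so that $E_*\asymp r^2$. Appendix B.5 supplies the upper bound matching (12), and we find

$$
\boxed{\;\bar n\asymp r^{\,2-\kappa/\lambda}\quad\text{for }2\lambda>\kappa,\qquad \bar n=O(1)\quad\text{for }2\lambda<\kappa,\;} \tag{13}
$$

with constants that depend on the fixed rates. Every exponent between 0 and 2 occurs for sufficiently unresolved sidebands. The linear law is exceeded as soon as $\lambda>\kappa$.

The effect is already present in the dispersive model of [3], where $M$ is replaced by $-G\sin^2\eta X$ and spontaneous emission is ignored. The proof of (12) applies there with a single component, $\lambda^2=4G\omega_{\rm rec}-\omega_m^2$ and $E_*=G$. The largest zero-point resolution available in that model is $r_{\rm zp}=2\eta G/\kappa$, and

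$$
\frac G\lambda=\frac{\epsilon\,\mu^3\,r_{\rm zp}^2}{1+\omega_m^2/\lambda^2}.
$$

At fixed rates with $2\lambda>\kappa$, the heating therefore grows at least as $r_{\rm zp}^{2-\kappa/\lambda}$ when $\eta\to0$.

### 3.3 Maximal heating per photon

Let $\bar n_{\max}$ be the supremum of $\bar n$ over trap positions, atomic detunings and photon wave packets, for a given cavity and trap. We assume $\mathcal N\le\kappa/\omega_{\rm rec}$, or equivalently $\eta\epsilon r\le1$. Physically, the maximal force then moves the atom by less than a wavelength during the photon lifetime.

For $\mu\le1$ and $\beta=\omega_m/\lambda\le1$, equation (10) gives

$$
\frac\Delta\lambda=\frac{\gamma}{\kappa}\,\frac{\mathcal N\mu^3}{1+\beta^2},\qquad
\frac{g_0^2}{\Delta\lambda}=\frac{(1+\beta^2)\lambda}{4\omega_{\rm rec}}\ge\frac{\mathcal N}4,\qquad
\frac\Delta\gamma=\frac{\mathcal N\mu^2}{1+\beta^2}.
$$

Hence $E_*/\lambda\ge\mathcal N\mu^3/4K$. We choose $\lambda=\kappa\ln\mathcal N$, for which $\mathcal N^{-\mu/2}=e^{-1/2}$. The leading term in the bracket of (12) is then at least of order

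$$
\mu^2(\epsilon\mu)^{-1/2}\,\mathcal N\mu^3=\mu^{9/2}\sqrt\epsilon\,r^2 .
$$

This dominates the subtracted constant for large $\mathcal N$, because $\sqrt\epsilon\,r^2\ge\mathcal N$. Combining it with (9) gives our main result. There is a constant $\mathcal N_0$, depending only on $K$, such that for $\mathcal N_0\le\mathcal N\le\kappa/\omega_{\rm rec}$,

$$
\boxed{\;\frac{\kappa_r}{\kappa}\sqrt{\frac{\omega_m}{\kappa}}\,\frac{\eta^2C}{(\ln\mathcal N)^{9/2}}\;\lesssim\;\bar n_{\max}\;\lesssim\;\frac{\kappa_r}{\kappa}\sqrt{\frac{\omega_m}{\kappa}}\;\eta^2C .\;} \tag{14}
$$

The constants are uniform in $\eta$ and $\epsilon$, and the allowed range of $\mathcal N$ widens as either becomes smaller. The result therefore holds arbitrarily deep in the Lamb–Dicke and unresolved-sideband regimes.

Compared with the law $\eta\sqrt C$, the heating is enhanced by $\sqrt{\mathcal N}$ up to the logarithm. By (2), this enhancement does not depend on the trap frequency.

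### 3.4 Probability of a large kick

In the frozen theory, kicks of order $r^2$ phonons occur with a probability of order $1/r$ [3]. The heating in (14) does not rest on such rare events. Applying (6) twice gives

$$
(\delta-2\omega_m-H)\,b^2\phi=2M'b\phi+M''\phi ,
$$

and (5) then yields $\|b^2\Phi\|\le2r\|b\Phi\|+\eta r\|\Phi\|$. For $r\ge1$ and $\bar n\ge\kappa_r/\kappa$, the second moment of the phonon distribution (3) thus obeys $\overline{n^2}\lesssim r^2\bar n$. At the setting of section 3.3, the Paley–Zygmund inequality gives

$$
\Pr\left(n>\frac{\bar n}{2}\right)\ge\frac{\bar n^2}{4\,\overline{n^2}}\gtrsim\frac{\kappa_r}{\kappa}\,\frac{\sqrt\epsilon}{(\ln\mathcal N)^{9/2}} . \tag{15}
$$

At fixed $\epsilon$, a nearly quadratic number of phonons is created with a probability that falls at most logarithmically with the coupling.

### 3.5 Conclusion

We have determined, up to a logarithmic factor, how strongly one photon can heat an atom in a cavity with unresolved sidebands when $\mathcal N$ is large. The linear law is a ceiling as long as $\mathcal N=4g_0^2\omega_{\rm rec}/\kappa^2\gamma$ is of order one or less. Beyond this point, an instability at the cavity node raises the optimal exponent from 1 to 2.

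We have not determined the exact power of the logarithm in (14), nor optimized the constants or their dependence on $K$ when $\gamma\ll\kappa$. Appendix C relates $\mathcal N$ to experimental parameters.

## Appendix A. Derivation of the upper limit

Let $z_1=\delta+i\kappa/2$ and $z_2=\delta-\Delta+i\gamma/2$, and let $z$ be the square root of $z_1z_2$ in the upper half plane. With $a_j=\arg z_j$, the inequality $\sin^2\frac{a_1+a_2}2\ge\sin a_1\sin a_2$ shows that ${\rm Im}\,z\ge\sqrt{\kappa\gamma}/2$.

The frozen resolvent is $R_0(X)=(\delta-M+i\Gamma/2)^{-1}$. The vector $\rho=\sqrt\kappa\,\Gamma^{1/2}R_0e_1$ has components

$$
\rho_c=\frac{\kappa z_2}{z^2-g_0^2u^2},\qquad
\rho_e=\frac{\sqrt{\kappa\gamma}}{2(z-g_0u)}-\frac{\sqrt{\kappa\gamma}}{2(z+g_0u)} . \tag{A1}
$$

The argument for (5) applies pointwise to $R_0$, giving $|\rho|\le2$ and $|\rho'|\le2r$. Each fraction in $\rho_e$ is bounded by 1.

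**Smoothness away from the resonant positions.** Write $z=g_0\sin\alpha$ with complex $\alpha$, and $\vartheta=\vartheta_0+\eta X$. Let $Z$ be the set of $X$ with $\vartheta\in\pm{\rm Re}\,\alpha+\pi\mathbb Z$, and let $d(X)$ be the distance to $Z$. The set $Z$ has at most two points in each period $\pi/\eta\ge\pi$, and $\eta d\le\pi/2$.

Each denominator in (A1) is a constant times a product of factors $\sin\frac{\vartheta\pm\alpha}2$ and $\cos\frac{\vartheta\pm\alpha}2$, all of modulus $\gtrsim\eta d$. The logarithmic derivative of each fraction is therefore a sum of tangents and cotangents multiplied by $\pm\eta/2$. Its $j$th derivative is $\lesssim d^{-j-1}$. Since the fractions are bounded,

$$
|\rho^{(j)}|\lesssim d^{-j},\qquad j\le3 . \tag{A2}
$$

For $0<\ell\le1$ and $j\ge1$, integrating over unit intervals and summing the Gaussian weights gives

$$
\int(1+X^2)\,\Psi_0^2\,(\ell+d)^{-2j}\,dX\lesssim\ell^{1-2j},\qquad \int_{d\le2\ell}\Psi_0^2\,dX\lesssim\ell . \tag{A3}
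$$

Apart from recoil, the frozen-atom heating is $(\kappa_r/\kappa)\|\rho'\Psi_0\|^2$. Since $|\rho'|\lesssim(1/r+d)^{-1}$, it is $\lesssim(\kappa_r/\kappa)r$ for $r\ge1$, as stated in section 1.2.

**The exact solution.** Set $\ell=\max(1/r,\sqrt\epsilon)\le1$. Choose a smooth cutoff $0\le\zeta\le1$ that vanishes for $d\le\ell$, equals 1 for $d\ge2\ell$, and has $|\zeta^{(j)}|\lesssim\ell^{-j}$. A product of rescaled cutoffs around the points of $Z$ has these properties. By (A2), $a=\zeta\rho$ satisfies $|a^{(j)}|\lesssim(\ell+d)^{-j}$ for $j\le3$.

We decompose $\phi=\phi_a+R\xi$, with $\phi_a=\zeta R_0\Psi_0e_1$ and $\xi=\Psi_0e_1-(\delta-H)\phi_a$. The relations $b(a\Psi_0)=a'\Psi_0$ and $b^\dagger b(a\Psi_0)=(Xa'-a'')\Psi_0$ give

$$
\sqrt\kappa\,\Gamma^{1/2}\phi_a=a\Psi_0,\qquad
\sqrt\kappa\,\Gamma^{-1/2}\xi=\left[(1-\zeta)e_1+\omega_m\Gamma^{-1}(Xa'-a'')\right]\Psi_0 .
$$

Since $\|\omega_m\Gamma^{-1}\|\le K\epsilon\le K\ell^2$, equation (A3) yields

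$$
\kappa\|b\Gamma^{1/2}\phi_a\|^2\lesssim\frac1\ell,\qquad
\kappa\|\Gamma^{-1/2}\xi\|^2\lesssim\ell+\frac{\epsilon^2}{\ell^3}\lesssim\ell,\qquad
\kappa\|b\Gamma^{-1/2}\xi\|^2\lesssim\frac1\ell+\frac{\epsilon^2}{\ell^5}\lesssim\frac1\ell .
$$

Inserting these into (7), we obtain

$$
\|b\Phi\|^2\lesssim\frac{\kappa_r}{\kappa}\left(\frac1\ell+r^2\ell\right)\lesssim\frac{\kappa_r}{\kappa}\,r^2\ell .
$$

The recoil term in (4) is of order $\eta^2\kappa_r/\kappa$ at most, and $\eta^2\le r$. This proves (9).

## Appendix B. Scattering at the top of the barrier

In this appendix $\mu\le\mu_0$, and constants may also depend on $\mu_0$. The restriction $\mu_0<2$ is needed only in B.3 and B.4. We write $h=\sqrt{\lambda/E_*}$, which is assumed small, and $\langle y\rangle=\sqrt{1+y^2}$. A dot denotes the bilinear product of two-component vectors, without complex conjugation.

### B.1 Rescaled equation

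Put $X=\sqrt{2\beta}\,y$, $\psi=e^{-\beta y^2/2}$ and $\phi=(2/\lambda)(2\pi)^{-1/4}\chi(y)$. At $\delta=-\omega_m/2$, the equation for $\phi$ becomes exactly

$$
\mathcal L\chi\equiv\chi''+W\chi=\psi e_1,\qquad
W=i\mu-\beta^2y^2-\begin{pmatrix}0&V\\V&2D\end{pmatrix}. \tag{B1}
$$

Here $D=[\Delta-i(\gamma-\kappa)/2]/\lambda$, $V=(2g_0/\lambda)\sin\nu y$ and $\nu^2=2\omega_{\rm rec}/\lambda$. Equations (10) and (11) imply

$$
\frac\Delta\lambda\ge h^{-2},\qquad D=\frac\Delta\lambda\left[1+O(h^2)\right],\qquad \nu\le h,\qquad
V^2=2(1+\beta^2)\frac\Delta\lambda\,\frac{\sin^2\nu y}{\nu^2}. \tag{B2}
$$

Let $Y=s_0/h$, with $s_0$ a sufficiently small constant. In the complex disc $|y|\le4Y$ we have $|V/D|\lesssim h|y|$, so $\theta=\frac12\arctan(V/D)$ is holomorphic there. The symmetric matrix $W$ has eigenvectors

$$
e_-=(\cos\theta,-\sin\theta)^T,\qquad e_+=(\sin\theta,\cos\theta)^T,\qquad e_-'=-\theta'e_+ ,
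$$

with eigenvalues

$$
q_\mp=i\mu-\beta^2y^2-D\pm D\sqrt{1+V^2/D^2}.
$$

Expanding the root and using (B2), we find in the disc

$$
q_-=i\mu+y^2\left[1+O(h^2+h^2|y|^2)\right],\qquad |q_+|\gtrsim h^{-2}. \tag{B3}
$$

For real $|y|\le2Y$, Cauchy's estimates give

$$
|\theta^{(j)}|\lesssim h^j,\qquad |(1/q_+)'|\lesssim h^3,\qquad |q_-^{(j)}|\lesssim\langle y\rangle^{2-j},\qquad j\le3 .
$$

On the same interval, ${\rm Re}\,q_-\ge y^2/2$ and

$$
{\rm Im}\,q_->0,\qquad {\rm Im}\,q_-=\mu+O(h^2y^2). \tag{B4}
$$

Positivity holds because the anti-Hermitian part of $W$ is $i\Gamma/\lambda$. For the second statement, note that $D\sqrt{1+V^2/D^2}-D$ is real for real $D$. Its $D$-derivative is $O(\lambda y^2/\Delta)$, while $|{\rm Im}\,D|\lesssim h^2\Delta/\lambda$.

We fix an even smooth cutoff $\zeta$ that equals 1 for $|y|\le Y$, vanishes for $|y|\ge2Y$, and has $|\zeta^{(j)}|\lesssim h^j$. The vector $\mathsf e=\zeta e_-$ then satisfies $|\mathsf e^{(j)}|\lesssim h^j$.

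### B.2 Solutions on the lower branch

We use the Liouville–Green theorem ([11], chapter 6, theorem 11.1) in the following form. Suppose $k$ is holomorphic and nonzero near $[y_0,y_1]$, with ${\rm Im}\,k\ge0$ on this interval. Then $v''+k^2v=0$ has solutions

$$
k^{-1/2}e^{\pm i\int_{y_0}^yk}\,(1+\varepsilon_\pm),\qquad
|\varepsilon_\pm|,\ |\varepsilon_\pm'/k|\le\exp\left(\int_{y_0}^{y_1}\big|k^{-1/2}(k^{-1/2})''\big|\right)-1 .
$$

We take $k=\sqrt{q_-}$ and $y_1=2Y$. The last integrand is $O(y^{-3})$, so both errors are below $1/10$ if $y_0$ is a large constant. By (B3) and (B4),

$$
{\rm Im}\,k=\frac{\mu}{2y}+O(y^{-3}+h^2y),\qquad \int_{y_0}^y{\rm Im}\,k=\frac\mu2\ln y+O(1).
$$

The Wronskian of the two solutions is bounded away from zero, and on $[0,y_0]$ the equation has bounded coefficients.

Let $v$ be the decaying solution, with the plus sign. Let $f$ be the even solution with $f(0)=1$, which is a combination of the two with bounded coefficients. On $[0,2Y]$ we obtain

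$$
|f|\lesssim\langle y\rangle^{\frac{\mu-1}2},\quad |f'|\lesssim\langle y\rangle^{\frac{\mu+1}2},\qquad
|v|\lesssim\langle y\rangle^{-\frac{\mu+1}2},\quad |v'|\lesssim\langle y\rangle^{\frac{1-\mu}2}. \tag{B5}
$$

The bounds on $f$ also hold, on the whole line, for the solution $f_0$ of $f_0''+(y^2+i\mu)f_0=0$ with the same initial data.

### B.3 Overlap with the initial state

We first evaluate $J_0(\beta)=\int_{-\infty}^\infty f_0\psi\,dy$. Multiplying the equation for $f_0$ by $\psi$ and integrating by parts gives

$$
2(1+\beta^2)\,\partial_\beta J_0=(i\mu-\beta)J_0 .
$$

Since $J_0\sim\sqrt{2\pi/\beta}$ as $\beta\to\infty$, it follows that

$$
|J_0|^2=\frac{2\pi}{\sqrt{1+\beta^2}} . \tag{B6}
$$

Next let $a=\zeta\psi\cos\theta$. We claim that $\int fa\,dy-J_0\to0$ as $h\to0$, uniformly in $0<\beta\le1$ and $0<\mu\le\mu_0$.

For $y\ge1$ and $j\le2$, we have $|a^{(j)}|\lesssim y^{-j}$ uniformly in $\beta$. Using $f=-f''/q_-$ and (B5), for $1\le T\le Y$,

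$$
\int_T^\infty fa=\left[f'\frac a{q_-}-f\Big(\frac a{q_-}\Big)'\right]_{y=T}-\int_T^\infty f\Big(\frac a{q_-}\Big)''=O(T^{-1/2}).
$$

The same estimate holds for the tail of $J_0$. On $[-T,T]$, equation (B3) and continuous dependence on the coefficients give $fa-f_0\psi\to0$ uniformly. Taking first $h\to0$ and then $T\to\infty$ proves the claim. By (B6),

$$
\Big|\int fa\,dy\Big|\ge1\qquad\text{for small }h . \tag{B7}
$$

### B.4 Lower bound on the heating

We test (B1) against compactly supported functions. No information about the motion beyond $|y|=2Y$ is then needed, and any part of the wave that returns from there is included automatically.

**A pointwise bound.** Let $a_0$ be a fixed smooth function supported in $[1,2]$ with unit integral, and let $e$ be a constant unit vector. The matrix

$$
W^{-1}=\frac{e_-e_-^T}{q_-}+\frac{e_+e_+^T}{q_+}
$$

and its derivative are bounded on $[1,2]$. Testing (B1) against $w_0=a_0W^{-1}e$ gives

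$$
\int a_0\,e\cdot\chi=\int\psi\,w_0\cdot e_1+\int w_0'\cdot\chi'=O(1+\|\chi'\|).
$$

Together with $|\chi(y)-\chi(y')|\le|y-y'|^{1/2}\|\chi'\|$, this yields

$$
|\chi(y)|\lesssim\langle y\rangle^{1/2}(1+\|\chi'\|). \tag{B8}
$$

**The main test function.** Take

$$
w=f\mathsf e+p\,e_+,\qquad p=2\zeta\theta'f'/q_+ .
$$

The equation for $f$ gives

$$
\mathcal L(f\mathsf e)=2f'\zeta'e_--2f'\zeta\theta'e_++f\mathsf e'' .
$$

The middle term, which is the nonadiabatic coupling, is cancelled by $W(pe_+)$. Therefore $\mathcal Lw=A'+B$, with

$$
A=2f\zeta'e_-+(pe_+)',\qquad B=f\left[\mathsf e''-2(\zeta'e_-)'\right].
$$

By (B5) and $f''=-q_-f$, we have $|p|\lesssim h^3\langle y\rangle^{(\mu+1)/2}$ and $|p'|\lesssim h^3\langle y\rangle^{(\mu+3)/2}$. Moreover, $h\langle y\rangle\lesssim1$ on the support of $w$, and $h\langle y\rangle\asymp1$ on the support of $\zeta'$. Thus

$$
|A|\lesssim h^2\langle y\rangle^{\frac{\mu+1}2},\qquad |B|\lesssim h^2\langle y\rangle^{\frac{\mu-1}2},
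$$

and integration up to $2Y$ gives

$$
\|A\|\lesssim h^{1-\mu/2},\qquad \int|B|\,\langle y\rangle^{1/2}dy\lesssim h^{1-\mu/2}. \tag{B9}
$$

Because $W$ is symmetric, (B1) implies

$$
\int fa+\int p\,\psi\sin\theta=\int(\mathcal Lw)\cdot\chi=-\int A\cdot\chi'+\int B\cdot\chi .
$$

The second integral on the left is $O(h^{(3-\mu)/2})$. By (B7), the left side therefore has modulus at least $1/2$ for small $h$. By (B8) and (B9), the right side is $\lesssim h^{1-\mu/2}(1+\|\chi'\|)$. Since $\mu\le\mu_0<2$, we conclude that

$$
\|\chi'\|^2\gtrsim h^{\mu-2}=(E_*/\lambda)^{1-\mu/2}. \tag{B10}
$$

**Conversion to phonons.** In the original units,

$$
\|\partial_X\phi\|^2=\frac{2\|\chi'\|^2}{\lambda^2\sqrt{\pi\beta}},\qquad \|b\phi\|^2\ge\|\partial_X\phi\|^2-\tfrac12\|\phi\|^2 .
$$

Using $\Gamma\ge\kappa/K$ and (5), we obtain

$$
\|b\Phi\|^2\ge\frac{\kappa_r}{\kappa}\left[\frac{2\mu^2\|\chi'\|^2}{K\sqrt{\pi\beta}}-2\right].
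$$

Equation (4) gives $\bar n\ge\frac12\|b\Phi\|^2-4\kappa_r/\kappa$. With (B10), this proves (12).

For the dispersive model one sets $\theta=p=0$ and $q_-=i\mu-\beta^2y^2+(1+\beta^2)\nu^{-2}\sin^2\nu y$, which satisfies (B3) and (B4) with $E_*=G$.

### B.5 The matching upper bound

We now take the limit of equation (13). Here $\mu$ and $\beta$ are fixed, $h\asymp1/r$, and constants may depend on all the fixed rates.

The current ${\rm Im}(\bar vv')$ has derivative $-({\rm Im}\,q_-)|v|^2\le0$, and it is $\gtrsim1$ at $y_0$ by B.2. Hence $|v(0)v'(0)|\gtrsim1$, and (B5) gives $|v'(0)|\gtrsim1$. For $0\le y\le 2Y$ define

$$
\chi_-(y)=\frac1{v'(0)}\left[v(y)\int_0^yf\psi+f(y)\int_y^{2Y}v\psi\right].
$$

This solves $\chi_-''+q_-\chi_-=\psi$ with $\chi_-'(0)=0$, and we extend it as an even function. By (B5) and the Gaussian decay of $\psi$,

$$
|\chi_-^{(j)}|\lesssim\langle y\rangle^{j-(1+\mu)/2},\qquad j\le2 .
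$$

We write $\chi=\chi_-\mathsf e+\mathcal L^{-1}\xi$, where

$$
\xi=\psi(e_1-\mathsf e)-2\chi_-'\mathsf e'-\chi_-\mathsf e'' ,\qquad |e_1-\mathsf e|\lesssim h|y| .
$$

Let $\mathcal I^2=\int_0^{2Y}\langle y\rangle^{1-\mu}dy$. Since $b=(\beta y+\partial_y)/\sqrt{2\beta}$, the preceding bounds give

$$
\|b(\chi_-\mathsf e)\|\lesssim\mathcal I,\qquad\|\xi\|\lesssim h\mathcal I,\qquad\|b\xi\|\lesssim\mathcal I .
$$

Equation (7) then yields $\|b\chi\|\lesssim(1+rh)\,\mathcal I\lesssim\mathcal I$, so $\bar n\lesssim\mathcal I^2$ by (4). Finally, $\mathcal I^2\asymp r^{2-\mu}$ for $\mu<2$, and $\mathcal I^2$ is bounded for $\mu>2$. This completes the proof of (13).

## Appendix C. Candidate systems

For $\lambda\sim\kappa\gg\omega_m$, the instability has room to develop when $E_*\gg\kappa$. In the range of section 3.3, this requires both $\mathcal N$ and $4g_0^2\omega_{\rm rec}/\kappa^3$ to be large. We evaluate these quantities for the parameters quoted in [3].

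**Fiber cavities.** For $^{40}\mathrm{Ca}^+$ with $(g_0,\kappa,\gamma)=2\pi\times(41,\,8,\,11.2)$ MHz and $\omega_{\rm rec}=2\pi\times6.8$ kHz, one finds $\mathcal N\approx0.06$. By (9), this system lies in the regime where the linear law is the ceiling.

**Photonic crystal cavities.** For rubidium with $g_0=2\pi\times10$ GHz, $\gamma=2\pi\times6$ MHz, $\omega_{\rm rec}=2\pi\times3.8$ kHz and $\kappa=2\pi\times250$ MHz, one finds $4g_0^2\omega_{\rm rec}/\kappa^3\approx0.1$. A tenfold narrower cavity raises this to about $10^2$. The point $\lambda=\kappa$ is then reached at $\Delta\approx2\pi\times2.4$ GHz, where $E_*\approx10^2\lambda$.

Light atoms are favorable, since $\mathcal N\propto\omega_{\rm rec}$. These values only locate the relevant regime. Predicting the heating in a particular device would require the constants in (12), as well as the finite trap depth and the transverse motion.
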